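\documentclass[twocolumn,english,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\bk}[1]{\mathsf{#1}}

\begin{document}

\title{Exact entanglement classification by the ranks of the coefficient matrices:\\ arbitrary dimensions and the $2\times2\times d_3\times d_4$ quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ranks of the coefficient matrices divide pure states into subfamilies that are inequivalent under stochastic local operations and classical communication. We ask which subfamilies are nonempty. For any number of particles, we give a procedure that turns approximate realizations of a list of ranks into an exact one. For four and five particles of arbitrary dimensions, it shows that the known necessary rank inequalities are sufficient once they hold with a universal constant factor to spare. It also gives the order of growth of the number of subfamilies of $n$ qudits, which for four qudits is asymptotic to $13d^{10}/1080$. We then determine all nonempty subfamilies in $\mathbb{C}^2\otimes\mathbb{C}^2\otimes\mathbb{C}^{d_3}\otimes\mathbb{C}^{d_4}$ for all $d_3$ and $d_4$. In particular, the $2\times2\times2\times d$ system with $d\ge8$ has 70 subfamilies, ten more than previously reported.
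\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Multipartite entanglement comes in inequivalent forms, and a basic problem of quantum information theory is to find which forms a given system supports. Two pure states in ${\cal H}=\mathbb{C}^{d_1}\otimes\cdots\otimes\mathbb{C}^{d_n}$ are equivalent under stochastic local operations and classical communication (SLOCC) exactly when
\begin{equation}
\ket{\phi}=F_1\otimes\cdots\otimes F_n\ket{\psi}
\end{equation}
for some invertible local operators (ILOs) $F_i$ \cite{dvc}. Normal forms are known for three and four qubits \cite{dvc,verstraete} and for $2\times2\times d$ systems \cite{miyake}, and an equivalence test has been given for $2\times L\times M\times N$ systems \cite{sun}. Since four qubits already have infinitely many classes, one looks for discrete invariants. Li and Li used the ranks of the coefficient matrices (RCMs) for qubits \cite{li1,li2}, and Wang \emph{et al.} extended them to qudits \cite{wang2012}.

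A cut divides the particles into two nonempty sets $S$ and $S^c$, and we name it by either side. There are $m=2^{n-1}-1$ cuts. The coefficient matrix $C_S(\psi)$ holds the amplitudes of $\psi$, with rows indexed by the basis states of $S$ and columns by those of $S^c$. Its rank $r_S(\psi)$ is the Schmidt rank across the cut. The list $r(\psi)$ of all $m$ RCMs is the \emph{rank vector} of $\psi$, and the states sharing a rank vector form a \emph{subfamily}. A rank vector occurs in ${\cal H}$ exactly when its single-particle entries do not exceed the $d_i$, because each particle can be restricted to its support. States are not normalized.

Wang, Lu, and Long \cite{wll} classified the $2\times2\times2\times d$ systems by rank vectors and reported at most 60 subfamilies. For three particles, the rank vectors are the triples in which each entry is at most the product of the other two \cite{ck,hdv}. For four particles $A,B,C,D$, every relabeling of
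\begin{equation}
\begin{aligned}
r_{AB}&\le r_Ar_B, & r_A&\le r_Br_{AB},\\
r_{AB}&\le r_{AC}r_{AD}, & r_A&\le (r_{AB}r_{AC}r_{AD})^{1/2}
\end{aligned}
\label{four}
\end{equation}
holds. Cadney \emph{et al.} \cite{chlw} proved the last inequality and conjectured the third. Song \emph{et al.} \cite{song} proved the third, and some of its equality cases are found in Ref.~\cite{wangchen}. These inequalities describe the closed convex cone ${\cal C}_n$ generated by the logarithms of the rank vectors for $n=4$. Recently, Cohen \cite{cohen} determined ${\cal C}_5$.

The cones do not say whether a given list of integers is a rank vector. They are obtained by rescaling the logarithms and passing to a limit, and for $n\ge4$ they contain logarithms of integer vectors that no state realizes \cite{chlw}. Exact realizability, which is what the classification requires, is left as a separate question in Ref.~\cite{cohen}.

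We address this question here. Section~\ref{sec:2} gives a method of realizing prescribed ranks for every $n$. The method settles four and five particles up to a constant factor in the inequalities, and it counts the subfamilies in large dimensions. Section~\ref{sec:3} gives the complete answer for the $2\times2\times d_3\times d_4$ systems and corrects the count of Ref.~\cite{wll}. Section~\ref{sec:4} concludes.

\section{Method of realizing prescribed ranks in arbitrary-dimensional quantum systems}
\label{sec:2}

Let $n\ge3$. The RCMs are subadditive under sums, do not increase under local linear maps, and multiply under tensor products. They add under the direct sum $\psi\oplus\phi$, in which the two terms have orthogonal supports at every particle \cite{chlw}. Adding a product vector changes each RCM by at most one. We put $r(0)=0$ and
\begin{equation}
h=(m-1)/2,\qquad \Gamma_n=m+h(3^{n-1}-1).
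\end{equation}
Thus $\Gamma_4=85$ and $\Gamma_5=575$.

The procedure is to switch on several states gradually, stop when all the RCMs are close to their targets, and remove the remaining error with GHZ states.

\emph{Lemma 1} (Lexicographic path).
For every state $\psi$ there is a sequence $0=\psi^0,\psi^1,\dots,\psi^L=\psi$ in which consecutive terms differ by a product vector (possibly zero) and $r_S(\psi^t)\le(n-1)r_S(\psi)$ for all $S$ and $t$.

\emph{Proof.}
Write $\psi=\sum_s\ket{s}\ket{\phi_s}$, where $s=s_1\cdots s_{n-1}$ runs in lexicographic order over the basis states of the first $n-1$ particles. Let $\psi^t$ be the sum of the first $t$ terms. The strings preceding a string $s^*$ fall into $n-1$ disjoint sets. The $k$th set is defined by $s_i=s_i^*$ for $i<k$ and $s_k<s_k^*$. The part of $\psi$ on each set is obtained by local projections, so subadditivity gives the bound.\qed

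\emph{Lemma 2} (Bounded corrections).
There is an integer vector $f$ with $0\le f_S\le\Gamma_n-m$ that has the following property. If $e\in\mathbb{Z}^m$ and $|e_S|\le h$ for all $S$, then $(m+f_S+e_S)_S$ is a rank vector, and so is $(k^{f_S+e_S})_S$ for every integer $k\ge1$.

\emph{Proof.}
Name the cuts by the nonempty subsets $S$ of $I=\{1,\dots,n-1\}$. For nonempty $W\subseteq I$, let $\gamma_W(S)$ be 1 if $W$ meets $S$ and 0 otherwise. Put $e_\emptyset=0$ and
\[
\epsilon_W=-\sum_{U\subseteq W}(-1)^{|W\setminus U|}e_{I\setminus U}.
\]
M\"obius inversion gives $\sum_{\emptyset\ne W\subseteq U}\epsilon_W=e_I-e_{I\setminus U}$. Subtracting the case $U=I\setminus S$ from the case $U=I$ yields $e=\sum_W\epsilon_W\gamma_W$. Take $f=h\sum_W2^{|W|}\gamma_W$, whose entries are at most $h(3^{n-1}-1)$. Since $|\epsilon_W|\le2^{|W|}h$, we have $f+e=\sum_Wc_W\gamma_W$ with integers $c_W\ge0$.

A $k$-term GHZ state on $W\cup\{n\}$, with the other particles in a product state, has $r_S=1+(k-1)\gamma_W(S)=k^{\gamma_W(S)}$. The direct sum over $W$ of such states with $c_W+1$ terms realizes the first vector. The tensor product over $W$ of such states with $k^{c_W}$ terms realizes the second.\qed

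\emph{Lemma 3} (Intermediate values).
Let $\psi(t)$ be vectors indexed by the integer points of a box $\prod_S[0,L_S]$, with one coordinate for each cut. Suppose that changing one coordinate by one changes $\psi(t)$ by a product vector. If $v\in\mathbb{Z}^m$ satisfies, for every $S$,
\begin{equation}
\begin{aligned}
r_S(\psi(t))&\le v_S-\Gamma_n &&\text{whenever } t_S=0,\\
r_S(\psi(t))&\ge v_S &&\text{whenever } t_S=L_S,
\end{aligned}
\label{faces}
\end{equation}
then $v$ is a rank vector.

\emph{Proof.}
Put $u_S=v_S-m-f_S$. Extend $t\mapsto r(\psi(t))$ multilinearly on each unit cell to a continuous map $R$ of the box. Then $R_S\le u_S$ on the face $t_S=0$ and $R_S\ge u_S$ on the opposite face. The Poincar\'e--Miranda theorem \cite{kulpa} states that such a map takes the value $u$ at some point of the box.

Round the $m$ coordinates of this point to nearest integers, one at a time. Each $R_S$ has slope at most one in absolute value in each coordinate, so it changes by at most $m/2$ in total. At the resulting point $t$, the integer vector $e=u-r(\psi(t))$ has $|e_S|\le h$. The direct sum of $\psi(t)$ and the first state of Lemma 2 has rank vector $v$.\qed

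These lemmas allow us to treat the cuts one at a time, with inequalities in place of equalities.

\emph{Theorem 1.}
Let $v$ be a vector of $m$ positive integers. Suppose that there are states $\psi_S$, one for each cut, such that for all $S$
\begin{equation}
\Gamma_n+(n-1)\sum_{T\ne S}r_S(\psi_T)\le v_S\le r_S(\psi_S).
\label{crit}
\end{equation}
Then $v$ is a rank vector. The left inequality holds for all $S$ if $r_S(\psi_T)\le v_S/\kappa_n$ whenever $S\ne T$, where $\kappa_n=(n-1)(m-1)+\Gamma_n$.

\emph{Proof.}
Apply Lemma 3 to $\psi(t)=\bigoplus_S\psi_S^{t_S}$, with the paths of Lemma 1. The hypothesis of the last statement forces $v_S\ge\kappa_n$. Hence $\Gamma_n\le\Gamma_nv_S/\kappa_n$, which gives the left inequality.\qed

A first consequence is a counterpart, for ranks, of Mat\'u\v{s}'s theorem that the interior points of the closed classical entropy cone are entropic \cite{matus}.

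\emph{Corollary 1.}
Let ${\cal C}'$ be a closed cone whose nonzero points lie in the interior of ${\cal C}_n$. All but finitely many vectors $v$ of positive integers with $\log v\in{\cal C}'$ are rank vectors.

\emph{Proof.}
Every interior point of ${\cal C}_n$ is interior to a cone generated by finitely many logarithms of rank vectors. By compactness, there are one such cone ${\cal C}''$ and an $\varepsilon>0$ such that ${\cal C}''$ contains the ball of radius $\varepsilon\|\xi\|$ about each $\xi\in{\cal C}'$. By rounding coefficients and taking tensor products, every point of ${\cal C}''$ is within a fixed distance $\beta$, in each entry, of the logarithm of a rank vector. For large $\|\log v\|$, the point with entries $\log v_S+\beta$ at $S$ and $\log(v_T/\kappa_n)-\beta$ at $T\ne S$ lies in ${\cal C}''$. This supplies $\psi_S$ for Theorem 1.\qed

For four and five particles we can come within a bounded distance of the boundary. By Theorem 1 of Ref.~\cite{cohen}, the cone ${\cal C}_5$ is described by the relabelings of
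\begin{equation}
\begin{aligned}
r_A\le\min\{&r_Br_{AB},\ r_{BC}r_{DE},\ (r_{AB}r_{AC}r_{BC})^{1/2},\\
&(r_{AB}r_{AC}r_{AD})^{1/2},\\
&(r_{AB}r_{AC}r_{AD}r_{AE})^{1/3},\\
&(r_{AB}^2r_{BC}r_{BD}r_{BE})^{1/3}\},\\
r_{AB}\le\min\{&r_Ar_B,\ r_{CD}r_E,\ r_{AC}r_{BC},\\
&(r_{CD}r_{CE}r_{DE})^{1/2},\\
&(r_Ar_{BC}r_{BD}r_{BE})^{1/2}\}.
\end{aligned}
\label{five}
\end{equation}
We say that an edge, i.e., a pair of particles, crosses a cut if the cut separates its ends.

\emph{Lemma 4} (Supporting graphs).
Let $u$ be a positive real vector satisfying all relabelings of Eq.~(\ref{four}) if $n=4$, or of Eq.~(\ref{five}) if $n=5$. For every cut $S$, the edges crossing $S$ can be given nonnegative weights of total $\log u_S$ so that the weight crossing any cut $T$ is at most $\log u_T$.

\emph{Proof.}
For $n=5$, Theorem 1(c) of Ref.~\cite{cohen} states that $\log u$ is an entrywise maximum of cut functions of nonnegatively weighted graphs. Take a graph attaining the maximum at $S$ and delete the edges that do not cross $S$.

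For $n=4$ the statement is implicit in Ref.~\cite{chlw}, and we prove it directly. Write $\xi=\log u$ and $X=\xi_S$. The first line of Eq.~(\ref{four}) and its relabelings imply $\xi\ge0$.

If $S=A$, we need three weights of sum $X$, the weight of the edge $AJ$ lying in $[\max(0,X-\xi_{AJ}),\xi_J]$ for $J=B,C,D$. These intervals are nonempty. Their upper ends sum to at least $\xi_B+\xi_{AB}\ge X$. Their lower ends sum to at most $X$, because $2X\le\xi_{AB}+\xi_{AC}+\xi_{AD}\le2(\xi_{AB}+\xi_{AC})$, and likewise after relabeling.

If $S=AB$, group the other cuts into the pairs $\{A,B\}$, $\{C,D\}$, and $\{AC,AD\}$. Each pair $\{T,T'\}$ has $\xi_T+\xi_{T'}\ge X$. Choose $\eta_T\le\xi_T$ and $\eta_{T'}\le\xi_{T'}$ with sum $X$, as nearly equal as possible. Then $\eta\ge0$, and $\eta_T=\xi_T$ whenever $\eta_T<X/2$. Each of the four edges crosses one cut from each pair, say $T_1,T_2,T_3$. Give it the weight $(\eta_{T_1}+\eta_{T_2}+\eta_{T_3}-X)/2$. The weight crossing $T$ is then $\eta_T$, and the total is $X$. The weight of an edge is nonnegative if two of its $\eta_{T_i}$ are at least $X/2$. Otherwise we may assume $\eta_{T_i}=\xi_{T_i}$ for $i=2,3$. It is then nonnegative because $X-\eta_{T_1}\le\xi_{T_1'}\le\xi_{T_2}+\xi_{T_3}$, by the first line of Eq.~(\ref{four}).\qed

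\emph{Theorem 2.}
Let $K_4=6400$ and $K_5=10^6$. For $n=4$ or $5$, let $v$ be a vector of positive integers that satisfies all relabelings of Eq.~(\ref{four}) or Eq.~(\ref{five}), respectively, with the left-hand sides multiplied by $K_n$. Then $v$ is the rank vector of an $n$-partite pure state.

\emph{Proof.}
Multiplying in pairs the three inequalities among $v_A$, $v_B$, and $v_{AB}$ shows that every entry of $v$ is at least $K_n$. Hence $\Gamma_n\le v_S/10$.

Fix $S$, and put $u_S=v_S$ and $u_T=v_T/\sqrt{K_n}$ for $T\ne S$. Every right-hand side has total degree at most two, so $u$ satisfies the original inequalities. Take the weights $w_e$ of Lemma 4, and let $\psi_S$ consist of a maximally entangled pair of Schmidt rank $\lceil\exp w_e\rceil$ on each edge $e$. Then $r_S(\psi_S)\ge v_S$. Any other cut $T$ is crossed by at most two of these edges if $n=4$, and at most four if $n=5$. Rounding costs at most a factor of two per edge, so $r_T(\psi_S)$ is at most $v_T/20$ or $16v_T/1000$, respectively. As $(n-1)(m-1)$ is 18 or 56, the second term on the left of Eq.~(\ref{crit}) is at most $9v_S/10$. Theorem 1 applies.\qed

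The method also counts subfamilies. Let $N(d_1,\dots,d_n)$ be their number in ${\cal H}$, and let $D_S$ be the smaller of the two dimensions of $C_S$.

\emph{Theorem 3.}
(a) For each $n$ there is a $c_n>0$ such that, when all $d_i$ are sufficiently large,
\begin{equation}
c_n\prod_SD_S\le N(d_1,\dots,d_n)\le\prod_SD_S.
\end{equation}
(b) As $d\to\infty$,
\begin{equation}
N(d,d,d,d)=\Big(\frac{13}{1080}+o(1)\Big)d^{10}.
\end{equation}

\emph{Proof.}
(a) The upper bound follows from $1\le r_S\le D_S$. Put $w_S=\kappa_n^{f_S}$ and $w=\max_Sw_S$. By Lemma 2 there is a state $\chi_S$ with rank $\kappa_nw_S$ at $S$ and $w_T/\kappa_n$ at every $T\ne S$. Let $\phi$ be a generic state with local dimensions $\lfloor d_i/(2w)\rfloor$, so that its coefficient matrices have full rank. By Theorem 1 with $\psi_S=\chi_S\otimes\phi$, every integer vector with $w_Sr_S(\phi)\le v_S\le2w_Sr_S(\phi)$ is a rank vector. All these vectors occur in ${\cal H}$. If every $d_i\ge2w$, their number is at least $(4w)^{-nm}\prod_SD_S$.

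(b) Write the rank vector as
\begin{equation}
(r_A,r_B,r_C,r_D;r_{AB},r_{AC},r_{AD})=(a,b,p,q;x,y,z).
\label{notation}
\end{equation}
It satisfies $x\le\min(ab,pq)$, $y\le\min(ap,bq)$, and $z\le\min(aq,bp)$. The number of such positive integer vectors with $a,b,p,q\le d$ is $(c+o(1))d^{10}$, where $c$ is the integral of the product of the three minima over $[0,1]^4$. Ordering $a\le b\le p\le q$ and scaling out $q$ gives
\begin{align*}
c&=\frac{24}{10}\int_{0\le a\le b\le p\le1}a^2bp\min(a,bp)\,da\,db\,dp\\
&=\frac{12}{5}\int_0^1\Big(\frac{p^8}{18}-\frac{p^{11}}{72}\Big)dp=\frac{13}{1080}.
\end{align*}

Fix a small $\varepsilon>0$. After discarding $O(\varepsilon)d^{10}$ vectors, we may assume that $a,b,p,q\ge\varepsilon d$ and that each of $x,y,z$ lies between $\varepsilon d^2$ and $(1-\varepsilon)^3$ times its upper bound. We realize all these vectors for large $d$. The constants below depend only on $\varepsilon$.

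Let ${\cal H}'$ have local dimensions $a'=\lfloor(1-\varepsilon)a\rfloor$, and similarly $b',p',q'$. Suppose, by symmetry, that $X=a'b'\le p'q'$, and assign the numbers $a',b',p',X/p'$ to $A,B,C,D$. On each edge crossing $AB$, with assigned numbers $\alpha$ and $\beta$, place an entangled pair of Schmidt rank $\lfloor\sqrt{\alpha\beta}/X^{1/4}\rfloor$. These four ranks are of order $\sqrt d$. The resulting state $\psi_{AB}$ fits in ${\cal H}'$ and has $r_{AB}=(1-o(1))X$ and $r_{AC},r_{AD}=O(d)$. Define $\psi_{AC},\psi_{AD}\in{\cal H}'$ in the same way. For each particle $J$, let $\psi_J$ join $J$ to the other three by pairs of Schmidt rank $\lceil d^{1/3}\rceil$. Using Lemma 1, put
\[
\psi(t)=\big(\psi_{AB}^{t_{AB}}+\psi_{AC}^{t_{AC}}+\psi_{AD}^{t_{AD}}\big)\oplus\bigoplus_J\psi_J^{t_J}.
\]
On the face $t_A=0$ we have $r_A\le a'+O(d^{1/3})$, and on the opposite face $r_A\ge d$. On the face $t_{AB}=0$ we have $r_{AB}=O(d)$, and on the opposite face $r_{AB}\ge(1-o(1))X-O(d)\ge x$. The other cuts are symmetric. Thus Eq.~(\ref{faces}) holds for large $d$, and Lemma 3 applies. Finally let $\varepsilon\to0$.\qed

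For instance, the numbers of subfamilies of five and six qudits of dimension $d$ are of order $d^{25}$ and $d^{66}$.

\section{Entanglement classification of the $2\times2\times d_3\times d_4$ quantum systems}
\label{sec:3}

Systems containing qubits lie near the boundary of the cone and are not covered by Theorem 2. We keep the notation of Eq.~(\ref{notation}), restrict each particle to its support, and write
\begin{equation}
\ket{\psi}=\sum_{\mu,\nu}\ket{\mu\nu}_{AB}\ket{M_{\mu\nu}}_{CD},
\end{equation}
where $M_{\mu\nu}$ is a $p\times q$ matrix of amplitudes. The columns of these matrices together span $\mathbb{C}^p$, and their common kernel is zero. The dimension of their span is $x$, which is also the dimension of the support ${\cal X}$ of $\psi$ on $AB$. The ranks $y$ and $z$ are those of the block matrices $Y$ and $Z$ that have $M_{\mu\nu}$ in position $(\mu,\nu)$ and $(\nu,\mu)$, respectively. For $a=b=2$,
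\begin{equation}
Y=\begin{pmatrix}M_{00}&M_{01}\\M_{10}&M_{11}\end{pmatrix},\quad
Z=\begin{pmatrix}M_{00}&M_{10}\\M_{01}&M_{11}\end{pmatrix}.
\end{equation}

We first derive the restrictions on the RCMs. The passage to kernels in the next proof is a castling transform, which was used in Ref.~\cite{gls} to study the largest possible $z$.

\emph{Lemma 5.}
Every four-partite pure state satisfies
\begin{equation}
\ell:=aby+z-bp-aq\ge0.
\label{sylv}
\end{equation}
For $a=b=2$, put $s=2y-p$ and $t=2y-q$. Then:

(a) If $\ell\le1$, then $y\ge\ell+\lceil2(s-\ell)/3\rceil+\lceil2(t-\ell)/3\rceil$.

(b) If $p=2y$, then $x=4$.

(c) If $(p,q,y,z)=(3,3,2,4)$, then $x\le3$.

\emph{Proof.}
A rank factorization of $Y$ gives $M_{\mu\nu}=U_\mu V_\nu$. The $p\times y$ matrices $U_\mu$ have no common kernel, and the $y\times q$ matrices $V_\nu$ have no common left kernel. The block row $U$ of the $U_\mu$ has rank $p$, and the block column $V$ of the $V_\nu$ has rank $q$. We have $Z={\cal U}{\cal V}$, where
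\[
{\cal V}:(w_\mu)\mapsto(V_\nu w_\mu)_{\mu\nu},\quad
{\cal U}:(\xi_{\mu\nu})\mapsto\Big(\sum_\mu U_\mu\xi_{\mu\nu}\Big)_\nu.
\]
The map ${\cal V}:\mathbb{C}^{aq}\to\mathbb{C}^{aby}$ is injective, and ${\cal U}:\mathbb{C}^{aby}\to\mathbb{C}^{bp}$ is surjective. Therefore
\[
\ell=\dim\ker{\cal U}-\dim(\ker{\cal U}\cap\operatorname{im}{\cal V})\ge0,
\]
which is Sylvester's inequality for this product.

Now let $a=b=2$. Write a basis of $\ker U$ as the columns of a block column with $y\times s$ blocks $U'_0,U'_1$. Write a basis of the left kernel of $V$ as the rows of a block row with $t\times y$ blocks $V'_0,V'_1$. Then $\ker{\cal U}$ is parametrized by $\xi_{\mu\nu}=U'_\mu u_\nu$, and $\operatorname{im}{\cal V}$ is defined by $\sum_\nu V'_\nu\xi_{\mu\nu}=0$ for both $\mu$. Hence $\ell$ is the rank of the block matrix with $V'_\nu U'_\mu$ in position $(\mu,\nu)$.

(a) We can write $V'_\nu U'_\mu=f_\mu g_\nu$ with columns $f_\mu$ and rows $g_\nu$, all taken to be zero if $\ell=0$. Let $\rho_f$ and $\rho_g$ be the dimensions of their spans. Let ${\cal Y}_1$ be spanned by the vectors $U'_\mu u$ with $g_0u=g_1u=0$. Let ${\cal Y}_2$ be spanned by the rows $\omega V'_\nu$ with $\omega f_0=\omega f_1=0$. Denote their dimensions by $y_1$ and $y_2$.

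Put $W=(U'_0\ \ U'_1)$. The block column of the $V'_\nu$ annihilates ${\cal Y}_1\subseteq\operatorname{im}W$. Its product with $W$ has $f_\mu g_\nu$ in position $(\nu,\mu)$, so it is a permuted Kronecker product of rank $\rho_f\rho_g$. Also ${\cal Y}_2W=0$. Thus
\begin{equation}
\rho_f\rho_g+y_1\le\rk W\le y-y_2.
\label{split}
\end{equation}
Since $U_0$ and $U_1$ have no common kernel, $U$ has rank at least $y_1/2$ on ${\cal Y}_1\oplus{\cal Y}_1$. Its kernel there has dimension at least $s-\rho_g$. Hence $s-\rho_g\le3y_1/2$, and in the same way $t-\rho_f\le3y_2/2$. We obtain
\[
y\ge\rho_f\rho_g+\lceil2(s-\rho_g)/3\rceil+\lceil2(t-\rho_f)/3\rceil.
\]
For $\ell=0$ this is the claim. For $\ell=1$ we have $\rho_f,\rho_g\in\{1,2\}$, and the right-hand side is smallest at $\rho_f=\rho_g=1$.

(b) Here $U$ is invertible. A relation $\sum c_{\mu\nu}U_\mu V_\nu=0$ then gives $\sum_\nu c_{\mu\nu}V_\nu=0$ for each $\mu$. The $V_\nu$ are independent because $b=2$, so all $c_{\mu\nu}$ vanish.

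(c) Here $\ell=0$ and $s=t=1$, so Eq.~(\ref{split}) gives $y_1=y_2=1$. Thus $U'_\mu=\alpha_\mu\eta$ and $V'_\nu=\beta_\nu\theta$, with $\alpha,\beta,\eta,\theta$ nonzero and $\theta\eta=0$. The image of $\sum\beta_\nu V_\nu$ lies in $\ker\theta=\mathbb{C}\eta$, which $\sum\alpha_\mu U_\mu$ annihilates. So $\sum\alpha_\mu\beta_\nu M_{\mu\nu}=0$.\qed

Equation~(\ref{sylv}) shows that $K_4$ in Theorem 2 cannot be replaced by any $K$ with $1\le K<2$, even for large ranks. Take $a=b=k$, $p=q=\lfloor k^3/K\rfloor$, $x=\lfloor k^2/K\rfloor$, $y=k^2$, and $z=k^3$. For large $k$, this vector satisfies Eq.~(\ref{four}) with the factor $K$ but violates Eq.~(\ref{sylv}).

\emph{Lemma 6.}
Let $a=b=2$. If $x=2$, then $y=z\ge\max(p,q)$. If $x=3$, then $2z-y\le p+q\le y+z$.

\emph{Proof.}
If $x=2$, then $\psi$ is a genuinely entangled three-qubit state of $A$, $B$, and $CD$. By the GHZ and W normal forms \cite{dvc}, we may assume either $M_{01}=M_{10}=0$, or $M_{01}=M_{10}$ and $M_{11}=0$. In both cases $Y=Z$ (see also Ref.~\cite{wangchen}). In the first, $y=\rk M_{00}+\rk M_{11}\ge\max(p,q)$. In the second, the first block row of $Y$ has rank $p$ and its first block column has rank $q$.

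If $x=3$, the blocks satisfy one linear relation. ILOs bring it to the form $M_{01}=M_{10}$ or $M_{11}=0$. In the first case $2z-y=z\le2\min(p,q)$. In the second,
\[
z\le p+\rk M_{01},\qquad z\le q+\rk M_{10},
\]
and $y\ge\rk M_{01}+\rk M_{10}$. In either case $2z-y\le p+q$.

For the other bound, label the bases so that $M_{11}$ is a combination of the other blocks. The map
\[
\big((u,w),(u',w')\big)\mapsto(u+u',w,w')
\]
sends $\ker Y\oplus\ker Z$ into the kernel of $(M_{00}\ M_{01}\ M_{10})$, which has dimension $3q-p$. If an image is zero, then $M_{00}$, $M_{01}$, and $M_{10}$ all annihilate $u=-u'$, so $u=0$. The map is thus injective, and $(2q-y)+(2q-z)\le3q-p$.\qed

We can now state the classification. If $a=1$ or $b=1$, one particle factors out and the tripartite criterion of Sec.~\ref{intro} applies, so let $a=b=2$. Exchanging $A$ and $B$ exchanges $y$ and $z$. Exchanging both $A\leftrightarrow B$ and $C\leftrightarrow D$ exchanges only $p$ and $q$. We may therefore assume $p\ge q$ and $y\le z$.

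\emph{Theorem 4.}
Let $p,q,x,y,z$ be positive integers with $p\ge q$ and $y\le z$. Then $(2,2,p,q;x,y,z)$ is a rank vector if and only if $z\le2q$, $x\le pq$, and one of the following holds.

(1) $x=1$, $p=q$, and $y=z=2q$.

(2) $x=2$ and $p\le y=z$.

(3) $x=3$, $p<2y$, $2z-y\le p+q\le y+z$, and $(p,q,y,z)\ne(2,2,2,2)$.

(4) $x=4$, and the following three conditions hold:
\begin{itemize}
\item[(i)] $\ell=4y+z-2p-2q\ge0$;
\item[(ii)] if $\ell\le1$, then $z=y$ implies $p\equiv q\pmod3$, and $z=y+1$ implies $p\not\equiv q\pmod3$;
\item[(iii)] $(p,q,y,z)$ is none of $(2,2,2,2)$, $(2,2,2,3)$, $(2,2,3,3)$, $(3,2,2,3)$, $(3,3,2,4)$.
\end{itemize}

\begin{table*}
\caption{The blocks from which representative states are assembled. The particles are in the order $ABCD$.}
\label{tab:1}
\begin{ruledtabular}
\begin{tabular}{lllll}
Block & $(p,q,y,z)$ & $x$ & $[j,s,t,\ell]$ & Representative state\\
\hline
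$\bk O$ & $(1,1,1,1)$ & 1 & $[0,1,1,1]$ & $\ket{0000}$\\
$\bk E$ & $(1,1,2,2)$ & 1 & $[0,3,3,6]$ & $\ket{0100}+\ket{1000}$\\
$\bk F$ & $(2,1,1,2)$ & 2 & $[1,0,1,0]$ & $\ket{0000}+\ket{1010}$\\
$\bk G$ & $(2,1,2,2)$ & 2 & $[0,2,3,4]$ & $\ket{0100}+\ket{1010}$\\
$\bk H$ & $(3,1,2,2)$ & 3 & $[0,1,3,2]$ & $\ket{0000}+\ket{0110}+\ket{1020}$\\
$\bk R$ & $(2,2,2,3)$ & 3 & $[1,2,2,3]$ & $\ket{0000}+\ket{0101}+\ket{1010}$\\
$\bk P$ & $(4,1,2,2)$ & 4 & $[0,0,3,0]$ & $\ket{0000}+\ket{0110}+\ket{1020}+\ket{1130}$\\
$\bk Q$ & $(2,2,1,4)$ & 4 & $[3,0,0,0]$ & $\ket{0000}+\ket{0101}+\ket{1010}+\ket{1111}$\\
$\bk S$ & $(3,2,2,4)$ & 4 & $[2,1,2,2]$ & $\ket{0000}+\ket{1010}+\ket{0111}+\ket{1121}$\\
$\bk T$ & $(3,3,2,6)$ & 4 & $[4,1,1,2]$ & $\sum_{\mu,\nu,k\in\{0,1\}}\ket{\mu,\nu,\mu+k,\nu+k}$\\
$\bk L$ & $(3,2,3,3)$ & 4 & $[0,3,4,5]$ & $\ket{0001}+\ket{1100}+\ket{0110}+\ket{1020}$\\
$\bk J$ & $(3,3,3,3)$ & 4 & $[0,3,3,3]$ & $\ket{0000}+\ket{1010}+\ket{0121}+\ket{1122}$
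\end{tabular}
\end{ruledtabular}
\end{table*}

\emph{Proof.}
Put $j=z-y$. The quadruple $v=(p,q,y,z)$ is determined by its linear coordinates $[j,s,t,\ell]$, because
\begin{equation}
j=3y-2s-2t+\ell.
\label{jeq}
\end{equation}
Let $s'=s-\ell$ and $t'=t-\ell$, and let $\sigma,\tau\in\{0,1,2\}$ be their residues modulo 3. By Eq.~(\ref{jeq}), $j\equiv\sigma+\tau\pmod3$. So $j<\sigma+\tau$ occurs exactly when $j=0$ and $\{\sigma,\tau\}=\{1,2\}$, or $j=1$ and $\sigma=\tau=2$. Since $\tau-\sigma\equiv p-q$, condition (ii) says that $j\ge\sigma+\tau$ whenever $\ell\le1$.

\emph{Necessity.}
The bounds $z\le2q$ and $x\le\min(4,pq)$ come from the sizes of the coefficient matrices. If $x=1$, the state factorizes across $AB$, which gives (1). Lemmas 5 and 6 give (2), the inequalities in (3), and (i). Multiplying the inequality of Lemma 5(a) by three, and using Eq.~(\ref{jeq}) and $3\lceil2s'/3\rceil=2s'+\sigma$, gives $j\ge\sigma+\tau$. This is (ii).

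When $q=2$, Lemma 6 also applies with the pair $BD$ in place of $AB$, and $r_{BD}=y$. If $y=2$, it gives $x=z$. This excludes $(2,2,2,2)$ for $x=3,4$, and $(2,2,2,3)$ and $(3,2,2,3)$ for $x=4$. For $(2,2,3,3)$ it gives $2x-z\le a+p=4$, so $x\ne4$. The last exception is Lemma 5(c).

\emph{Joining blocks.}
To prove sufficiency, we join states by adding them with common spaces at $A$ and $B$ and orthogonal supports at $C$ and at $D$. The quadruples $(p,q,y,z)$ then add, since the four corresponding cuts separate $C$ from $D$. The support ${\cal X}$ is the sum of the supports, each of which may first be moved by ILOs on $A$ and $B$. We use the blocks of Table~\ref{tab:1}. A bar denotes the exchange $A\leftrightarrow B$, $C\leftrightarrow D$, which exchanges $p$ with $q$ and $s$ with $t$. Note that $x\ge3$ forces $a=b=2$.

\emph{Sufficiency of (1) and (2).}
Case (1) is realized by an entangled pair on $AB$ and a pair of Schmidt rank $q$ on $CD$. In case (2),
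\[
v=(p-q)\bk G+(2q-y)\bk O+(y-p)\bk E.
\]
Place all the supports in the span of $\ket{01}$ and $\ket{10}$. Since $pq\ge2$, either $\bk G$ occurs or there are at least two blocks, so the supports can be made to fill this plane. Then $a=b=x=2$.

\emph{Sufficiency of (3).}
Put $i=p-q$ and $k=2q-z$. The two bounds on $p+q$ become $j\le i+k$ and $i+j+2k\le2q$. We place all the supports in ${\cal X}_0=\operatorname{span}\{\ket{00},\ket{01},\ket{10}\}$.

If $\delta=j-i>0$, then
\begin{align*}
v={}&i\,\bk F+\lfloor\delta/2\rfloor(\bk F+\bar{\bk F})+(\delta\bmod2)\bk R\\
&+(k-\delta)\bk O+(q-i-k-\lceil\delta/2\rceil)\bk E,
\end{align*}
with nonnegative coefficients. Either $\bk R$ or $\bk F+\bar{\bk F}$ occurs, and it fills ${\cal X}_0$.

If $j\le i$, then $0\le i-j\le2(q-j-k)$. The blocks $\bk E,\bk G,\bk H$ have $p-q=0,1,2$, respectively, so $v$ is $j\bk F+k\bk O$ plus a suitable choice of $q-j-k$ of them. The block $\bk H$ fills ${\cal X}_0$. Each of $\bk O,\bk E,\bk G$ can be placed in ${\cal X}_0$ so as to enlarge any given proper subspace. We therefore fill ${\cal X}_0$ unless $v$ is a multiple of $\bk F$ or is one of $\bk O$, $\bk E$, $\bk G$, $2\bk O$, $\bk O+\bk E$, $2\bk E$. The hypotheses exclude all but the last two. These are realized with $x=3$ by
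\[
\ket{0000}+\ket{1111}+\lambda(\ket{01}+\ket{10})(\ket{01}+\ket{10})
\]
with $\lambda=1$ and $\lambda=2$, respectively.

\emph{Sufficiency of (4).}
The images of any nonzero two-qubit vector under ILOs span $\mathbb{C}^2\otimes\mathbb{C}^2$. Hence each further block can be made to raise $x$ until $x=4$. Two copies of $\bk F$, or of $\bar{\bk F}$, also give $x=4$. Note that $s\le t$.

Suppose first that $\ell\le s$, so that $s',t'\ge0$. If $j\ge\sigma+\tau$, then
\begin{equation}
\begin{aligned}
v={}&\ell\,\bk O+\tau\bk F+\sigma\bar{\bk F}+\lfloor t'/3\rfloor\bk P+\lfloor s'/3\rfloor\bar{\bk P}\\
&+\tfrac13(j-\sigma-\tau)\bk Q.
\end{aligned}
\label{decomp}
\end{equation}
This gives $x=4$ unless $v$ is $\bk O$, $2\bk O$, $3\bk O$, $\bk F$, $\bk F+\bk O$, or $\bk F+\bar{\bk F}$. The quadruple $3\bk O$ is realized by $\bk J$, and the others are excluded by $pq\ge4$ and (iii).

If $j<\sigma+\tau$, then $\ell\ge2$ by (ii). Moreover, $\sigma+\tau=j+3$, both residues are nonzero, and one of them is 2. If $\sigma=2$, subtracting $\bk H$ replaces $(s',t',\ell)$ by $(s'+1,t'-1,\ell-2)$ and lowers $\sigma+\tau$ to $j$. Equation~(\ref{decomp}) then decomposes $v-\bk H$, and $\bar{\bk P}$ occurs, so $x=4$. If $\tau=2$, subtract $\bar{\bk H}$ instead.

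Suppose next that $\ell>s$. With $k=2q-z=2s-\ell\ge0$, write
\[
v-k\bk O=(p_1,q_1,y_1,2q_1).
\]
Here $q_1\le p_1<2y_1\le4q_1$, so $q_1\ge1$.

If $q_1=1$, this quadruple is $(1,1,1,2)$, $\bk E$, $\bk G$, or $\bk H$. By $pq\ge4$ and (iii), we have $k\ge2$ in the first two cases and $k\ge1$ in the others. Up to further copies of $\bk O$, the quadruple $v$ is then $\bk R+\bk O$, $\bk G+\bar{\bk G}$, $\bk L$, or $\bk H+\bk O$, respectively. Each gives $x=4$. For $\bk G+\bar{\bk G}$, we flip $B$ in one block to obtain complementary supports.

If $q_1\ge2$, put $y_0=\lceil p_1/2\rceil\le y_1$ and $v_0=(p_1,q_1,y_0,2q_1)$. Its coordinates are $[j_0,s_0,t_0,2s_0]$, where $s_0\in\{0,1\}$, $t_0\ge s_0$, $j_0\ge0$, and $j_0\equiv t_0\pmod3$. By Eq.~(\ref{decomp}), every integer quadruple with coordinates $[j,0,t,0]$ and $j,t\ge0$ is a sum of copies of $\bk F$, $\bk P$, and $\bk Q$. If $s_0=0$, then $v_0$ is such a sum. If $s_0=1$, it is such a sum plus $\bk H$, $\bk S$, or $\bk T$, according as $t_0\ge3$, $t_0=2$, or $t_0=1$. In the last case we use $j_0=3y_0-2\ge4$. Since $q_1\ge2$, $v_0$ is not a single $\bk F$ or $\bk H$, so it is realized with $x=4$.

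Now add a generic product vector of $\mathbb{C}^2\otimes\mathbb{C}^2\otimes\mathbb{C}^{p_1}\otimes\mathbb{C}^{q_1}$. A coefficient matrix of full rank keeps its rank. Any other gains exactly one, because the two factors of a generic product vector lie outside its column space and its row space. Only $C_{AC}$ can fail to have full rank here. After $y_1-y_0$ such steps we have realized $v-k\bk O$, and joining $k$ copies of $\bk O$ completes the proof.\qed

Condition (ii) has an unusual consequence. For $k\le p\le4k$, the vector $(2,2,p,5k-p;4,2k,2k)$ is a rank vector exactly when $p\equiv k\pmod3$. A finite Boolean combination of polynomial inequalities meets every line in a uniformly bounded number of intervals. No such combination can therefore describe the four-partite rank vectors among the integer vectors.

To illustrate Theorem 4, we return to the $2\times2\times2\times d$ systems. Let $r$ be the rank of the $d$-dimensional particle. If all three qubits have rank two, the theorem with $\{p,q\}=\{r,2\}$ gives the triples in Table~\ref{tab:2}. If some qubit has rank one, the tripartite criterion gives $4$, $6$, $3$, and $3$ further subfamilies for $r=1,2,3,4$, respectively. Summing over $r\le d$ gives the following count.

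\begin{table}[b]
\caption{Subfamilies of the $2\times2\times2\times d$ systems in which all three qubits have rank two. Each triple $xyz$ stands for all its permutations. An asterisk marks those absent from Ref.~\cite{wll}.}
\label{tab:2}
\begin{ruledtabular}
\begin{tabular}{clc}
$r$ & Triples $xyz$ & Number\\
\hline
1 & 222 & 1\\
2 & 144, 222, 233, 244, 333, 344, 444 & 15\\
3 & 233, 244, 333, 334, 344, 444 & 14\\
4 & 244, $333^*$, 334, 344, 444 & 11\\
5 & $334^*$, $344^*$, 444 & 7\\
6 & $344^*$, 444 & 4\\
7 & 444 & 1\\
8 & 444 & 1
\end{tabular}
\end{ruledtabular}
\end{table}

\emph{Corollary 2.}
For $d=2,3,4,5,6,7$, the $2\times2\times2\times d$ system has exactly $26,43,57,64,68,69$ subfamilies, respectively. For $d\ge8$ it has exactly 70.

The ten additional subfamilies have simple representatives. For a set $\Lambda$ of three-bit strings, consider $\sum_{w\in\Lambda}\ket{w}\ket{e_w}$ with orthonormal $\ket{e_w}$. It has $r=|\Lambda|$, and $x,y,z$ are the sizes of the projections of $\Lambda$ onto pairs of bits. The set $\{000,001,010,100\}$ gives 333 with $r=4$. Adding $011$ gives 334 with $r=5$, and then adding $101$ gives 344 with $r=6$. Removing $000$ from the last set gives 344 with $r=5$. Up to bit flips, the second state appears in Ref.~\cite{chlw} as a counterexample to strong subadditivity for ranks.

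\section{Conclusion}
\label{sec:4}

We have shown that a list of ranks is realized exactly as soon as each entry can be reached by some state whose other ranks are smaller than the prescribed ones by a suitable constant factor. For four and five particles, this turns the asymptotic descriptions of Refs.~\cite{chlw,song,cohen} into explicit sufficient conditions, which differ from the necessary ones only by a constant. For every number of particles, it determines the number of subfamilies in large dimensions up to a constant factor, and for four qudits it gives the leading coefficient as well.

For two qubits and two particles of arbitrary dimensions, the classification by the RCMs is now complete, with a construction of a representative of every subfamily. It contains the $2\times2\times2\times d$ systems of Ref.~\cite{wll}, whose counts of 56 for $d=4$ and 60 for $d\ge8$ become 57 and 70.

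Two questions remain. We have not optimized the constants, and the best factor for four particles lies between 2 and 6400. We also have no exact description near the boundary of the cone for general dimensions. Theorem 4 shows that such a description cannot consist of finitely many polynomial inequalities.

\end{document}
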